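\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\grow}{\mathsf{grow}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\Hpl}{\textsc{$\Hcal$-Planarity}}

\title{$\Hcal$-Planarity Revisited:\\ when Small Separators Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fomin, Golovach, Morelle, and Thilikos proved that, for every hereditary, CMSO-definable, and polynomial-time decidable graph class $\Hcal$, one can decide in polynomial time whether a graph has a vertex set with a planar torso whose deletion leaves only components in $\Hcal$. Their proof combines a reduction to unbreakable graphs, the Flat Wall theorem, Courcelle's theorem, and a new irrelevant vertex argument. We give a short proof that needs only Menger's theorem, planarity testing, and textbook facts on planar graphs. The algorithm is a dynamic program over the connected vertex sets with at most three neighbors. It is explicit, it outputs the modulator, and it accesses $\Hcal$ only through membership tests. In particular, CMSO-definability is not needed, which answers a question of the same authors.
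\end{abstract}

\section{Introduction}\label{sec_intro}

Many algorithms for a graph class $\Hcal$ extend to graphs having a well-structured \emph{modulator} to $\Hcal$, that is, a vertex set $X$ whose deletion leaves only components in $\Hcal$. The structure of $X$ is usually measured on its \emph{torso}. This is the graph $\torso(G,X)$ with vertex set $X$ in which two vertices are adjacent if $G$ joins them by a path with no inner vertex in $X$. Bounding the treedepth of the torso gives the elimination distance of Bulian and Dawar~\cite{BD16}, and bounding its treewidth gives the $\Hcal$-treewidth of Eiben, Ganian, Hamm, and Kwon~\cite{EGHK21}.

Fomin, Golovach, Morelle, and Thilikos~\cite{FGMT25} went beyond bounded treewidth by allowing the torso to be any planar graph. Their recognition algorithm rests on deep results from logic and from the theory of graph minors, which raises the following question:
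\begin{quote}
\textsl{Can modulators with a planar torso be found by elementary means?}
\end{quote}

\subsection{Computing planar modulators}

\paragraph{The problem.}
Following~\cite{FGMT25}, we call $X\subseteq V(G)$ a \emph{planar $\Hcal$-modulator} of $G$ if $\torso(G,X)$ is planar and all components of $G-X$ are in $\Hcal$. The problem \Hpl{} asks whether such a set exists. A class is \emph{hereditary} if it is closed under induced subgraphs. The main result of~\cite{FGMT25} (Theorem~1 there) is that \Hpl{} is solvable in polynomial time whenever $\Hcal$ is hereditary, polynomial-time decidable, and definable in Counting Monadic Second-Order logic (CMSO). We prove it in the following stronger form.

\begin{theorem}\label{th_main}
Let $\Hcal$ be a hereditary graph class. Given an $n$-vertex graph $G$, one can find a planar $\Hcal$-modulator of $G$, or decide that there is none, in time $\Ocal(n^{11})$ plus the time needed to test $\Ocal(n^6)$ induced subgraphs of $G$ for membership in $\Hcal$. In particular, if $\Hcal$ is polynomial-time decidable, then \Hpl{} is solvable in polynomial time.
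\end{theorem}

\paragraph{Pieces instead of irrelevant vertices.}
The proof in~\cite{FGMT25}, which is the only earlier one that we know of, first passes to unbreakable graphs by the meta-theorem of Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ18}. It then applies the Flat Wall theorem~\cite{RS95} and Courcelle's theorem~\cite{Cou90}, and it justifies the deletion of a vertex by comparing and gluing three sphere decompositions.

We use none of these steps. Call a connected vertex set a \emph{piece} if it has at most three neighbors. A graph has $\Ocal(n^4)$ pieces, and we solve the problem on each of them, from small to large. To split a piece into smaller parts, we guess one vertex of its modulator and, if necessary, add further vertices greedily. Counting the neighbors of a union of two pieces shows that the greedy choices keep the parts arranged in a planar way. Menger's theorem shows that a modulator of the piece restricts to a modulator of each part.

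\paragraph{On the role of $\Hcal$.}
Heredity is used once, in Lemma~\ref{lem_glue}. Without it the problem can be \textsf{NP}-hard~\cite[Section~8]{FGMT25}. The same algorithm works for every $\Hcal$, given a membership test. This answers the question of~\cite[Section~9]{FGMT25} whether the CMSO condition and the non-uniformity of their result can be removed. We have not optimized the exponents.

\subsection{Related work}
Several of our ingredients have earlier sources. Dynamic programming over the components left by small separators goes back to Arnborg, Corneil, and Proskurowski~\cite{ACP87}. Our \emph{flat sets} are a version of planarity up to separations of order three, the structure behind the two paths theorem and its algorithms~\cite{Sey80,Shi80,Tho80}; see~\cite{KLR15,HP25} for recent treatments. Lemma~\ref{lem_grow} is a variant of the greedy reduction used in that setting. The very restricted way in which such separations can cross (Claim~\ref{cl_cross}) also underlies Grohe's quasi-4-connected components~\cite{Gro16}, and~\cite[Section~9]{FGMT25} suggests that decompositions of this kind might replace the meta-theorem.

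Three further ideas appear, in the language of sphere decompositions, in~\cite[Sections~4.4 and~4.5]{FGMT25}: passing to the outermost triangles of the torso, splitting a part at a cut vertex, and using heredity to restrict a modulator to smaller parts. We do not use any statement of these papers.

\subsection{Organization of the paper}
Section~\ref{sec_prelim} fixes the notation. In Section~\ref{sec_alg}, we give the algorithm and prove Theorem~\ref{th_main}, assuming one structural lemma. That lemma is proved in Section~\ref{sec_fit}. Section~\ref{sec_concl} contains open questions.

\section{Preliminaries}\label{sec_prelim}

\paragraph{Graphs.}
Graphs are finite and simple. For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]:=U\cup N(U)$. The set $U$ is \emph{connected} if it is nonempty and $G[U]$ is connected. We treat components as vertex sets, and $\cc(G)$ denotes the set of components of $G$.

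\paragraph{Classical tools.}
We use the following facts from~\cite{Die17}. Minors of planar graphs are planar, and $K_5$ is not planar. Every plane drawing of an edge-maximal planar graph on at least three vertices is a \emph{triangulation}, meaning that all its faces are bounded by triangles. Menger's theorem states that, for $W,S\subseteq V(G)$, either there are $k$ disjoint $W$--$S$ paths, or some set of fewer than $k$ vertices meets all $W$--$S$ paths. We also use that planarity can be tested in linear time~\cite{HT74}.

\paragraph{Torsos.}
The vertices of $X$ on a path of $G$, taken in order, form a path of $\torso(G,X)$. Applying this to paths in $G[U]$, and in $G[U\cup\{w\}]$ for $w\in N(U)\cap X$, gives the following.

\begin{observation}\label{obs_torso}
Let $U$ be a connected set of $G$ that meets $X$. Then, in $\torso(G,X)$, the set $U\cap X$ is connected and contains a neighbor of every vertex of $N_G(U)\cap X$.
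\end{observation}

\paragraph{Patches.}
Let $J$ be a graph and let $W\subseteq V(J)$ with $|W|\le 3$. We call $J$ a \emph{patch on $W$} if adding to $J$ a new vertex with neighborhood $W$ gives a planar graph.

\begin{observation}\label{obs_patch}
Let $u$ be a vertex with neighborhood $W$ in a planar graph $P$, and let $J$ be a patch on $W$ with $V(J)\cap V(P)=W$. Then $(P-u)\cup J$ is planar.
\end{observation}

\begin{proof}
Draw $P$ on one sphere, and $J$ with its new vertex $u'$ on another. Cut out small disks around $u$ and $u'$, and glue the two boundary circles so that the edges $uw$ and $u'w$ join up for every $w\in W$. This is possible because at most three points have only one cyclic order, up to reflection. Now contract the resulting edge between the two copies of each $w$.
\end{proof}

We refer to this operation as \emph{replacing $u$ by $J$}.

\section{The algorithm}\label{sec_alg}

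\subsection{Pieces and their solutions}

A \emph{piece} of $G$ is a connected set $C$ with $|N(C)|\le 3$. For any connected set $C$, let $G_C$ be obtained from $G[N[C]]$ by making $N(C)$ a clique. A subset of $C$ induces the same graph and has the same neighborhood in $G$ and in $G_C$. For $Y\subseteq C$, we set
\[
T(C,Y):=\torso(G_C,\,N(C)\cup Y).
\]
Thus $N(C)$ is a clique of $T(C,Y)$, and the other edges of $T(C,Y)$ come from the paths of $G$ whose inner vertices, if any, lie in $C\setminus Y$.

A \emph{solution} for a piece $C$ is a set $Y\subseteq C$ such that $T(C,Y)$ is planar and every component of $G[C\setminus Y]$ induces a graph in $\Hcal$. Each component $C$ of $G$ is a piece, and its solutions are exactly the planar $\Hcal$-modulators of $G[C]$.

\begin{observation}\label{obs_face}
Let $C$ be a piece, let $Y\subseteq C$, and let $M$ be a planar graph on $N(C)\cup Y$ that contains $T(C,Y)$. Then $M$ is a patch on $N(C)$. If $|N(C)|=3$, then the triangle $N(C)$ bounds a face in every drawing of $M$.
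\end{observation}

\begin{proof}
Adding a vertex adjacent to a clique of size at most two preserves planarity. If $N(C)$ is a triangle, then all of $Y$ lies on one side of it, because $Y$ is empty or connected in $M$ by Observation~\ref{obs_torso}. The other side is a face, where the new vertex can be placed.
\end{proof}

\subsection{Splitting a piece}

\paragraph{Fitting sets.}
Let $Y$ be a solution for a piece $C$, and let $N(C)\subseteq Z\subseteq N[C]$. We say that $Z$ \emph{fits} $Y$ if the graph
\[
P(Z,Y):=G_C[Z]\ \cup\bigcup_{D\in\cc(G_C-Z)}T(D,Y\cap D)
\]
is planar. A component $D$ of $G_C-Z$ is \emph{bad} if $G[D]\notin\Hcal$. The next lemma says that a fitting set splits the problem into independent subproblems.

\begin{lemma}\label{lem_glue}
Let $\Hcal$ be hereditary, and suppose that $Z$ fits a solution $Y$ for a piece $C$. Then every bad component of $G_C-Z$ is a piece that has a solution. Moreover, let $Y_D$ be an arbitrary solution for each bad component $D$, and let $Y_D:=\emptyset$ for the other components. Then $Y':=(Z\cap C)\cup\bigcup_D Y_D$ is a solution for $C$.
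\end{lemma}

\begin{proof}
Let $D$ be bad. Each component of $G[D\setminus Y]$ lies in a component of $G[C\setminus Y]$, so it induces a graph in $\Hcal$ by heredity. In particular, $Y\cap D\neq\emptyset$. By Observation~\ref{obs_torso}, applied in $G_D$, we can contract $Y\cap D$ in the planar graph $P(Z,Y)$ to a single vertex $u_D$ with neighborhood $N(D)$. Since $N(D)$ is a clique there and $K_5$ is not planar, $D$ is a piece. As $T(D,Y\cap D)$ is planar, $Y\cap D$ is a solution for $D$.

Perform these contractions for all bad $D$, and delete $Y\cap D$ for all other $D$. Then replace each $u_D$ by $T(D,Y_D)$, which is a patch on $N(D)$ by Observation~\ref{obs_face}. By Observation~\ref{obs_patch}, the resulting graph $G_C[Z]\cup\bigcup_D T(D,Y_D)$ is planar. It contains $T(C,Y')$, because a path of $G_C$ with no inner vertex in $Z$ either is an edge of $G_C[Z]$ or lies in a single $G_D$. Finally, each component of $G[C\setminus Y']$ is a component of some $G[D\setminus Y_D]$, so it induces a graph in $\Hcal$.
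\end{proof}

\paragraph{The greedy procedure.}
For a graph $G$ and $R\subseteq V(G)$, let $\grow(G,R)$ be the set $Z$ computed as follows, with ties broken arbitrarily.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
Start with $Z:=R$. While $G-Z$ has a component $K$ with $|N(K)|\ge4$:
\begin{itemize}
\item if no subset of $K$ is a piece, add any vertex of $K$ to $Z$;
\item otherwise, take a largest piece $D\subseteq K$ and add any vertex of $N(D)\cap K$ to $Z$.
\end{itemize}
\end{minipage}}
\end{center}

In the second case such a vertex exists, since $K$ is connected and $D\neq K$. At the end, every component of $G-Z$ is a piece. The following lemma, proved in Section~\ref{sec_fit}, provides a fitting set among $2|C|$ candidates that can be listed without knowing $Y$.

\begin{lemma}\label{lem_fit}
Let $Y\neq\emptyset$ be a solution for a piece $C$. Then there is $v\in C$ such that one of the sets $N(C)\cup\{v\}$ and $\grow(G_C,N(C)\cup\{v\})$ fits $Y$.
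\end{lemma}

\subsection{Proof of Theorem~\ref{th_main}}

\begin{proof}
The pieces of $G$ are the components of the graphs $G-S$ with $|S|\le3$, so there are $\Ocal(n^4)$ of them. We list them and process them in order of increasing size. For each piece $C$, we try to store a solution $\sol(C)$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
If $G[C]\in\Hcal$, store $\sol(C):=\emptyset$. Otherwise, for every $v\in C$ and for both $Z=N(C)\cup\{v\}$ and $Z=\grow(G_C,N(C)\cup\{v\})$:
\begin{itemize}
\item let $Y'$ be the union of $Z\cap C$ and all stored sets $\sol(D)$ with $D\in\cc(G_C-Z)$;
\item if $Y'$ is a solution for $C$, store $\sol(C):=Y'$.
\end{itemize}
\end{minipage}}
\end{center}

If a set is stored for every component of $G$, we return the union of these sets. Otherwise, we report that $G$ has no planar $\Hcal$-modulator.

\paragraph{Correctness.}
Only solutions are stored. We show by induction on $|C|$ that a set is stored for every piece $C$ that has a solution $Y$. We may assume that $G[C]\notin\Hcal$, and so $Y\ne\emptyset$. By Lemma~\ref{lem_fit}, one of the sets $Z$ that we try fits $Y$. The components of $G_C-Z$ are subsets of $C\setminus\{v\}$. By Lemma~\ref{lem_glue} and induction, a solution has been stored for each bad one. For each other one, either $\emptyset$ or nothing has been stored. Hence $Y'$ is a solution for $C$, again by Lemma~\ref{lem_glue}.

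\paragraph{Running time.}
There are $\Ocal(n^5)$ pairs $(C,v)$. One scan through the list of pieces takes time $\Ocal(n^5)$. For each pair, $\Ocal(n)$ scans suffice to run the greedy procedure and to look up the stored sets. Testing a set $Y'$ takes time $\Ocal(n^3)$ and at most $n$ membership tests. The stated bounds follow.
\end{proof}

\section{Finding a fitting set}\label{sec_fit}

In Section~\ref{subsec_flat} we analyze the greedy procedure, and in Section~\ref{subsec_proof} we deduce Lemma~\ref{lem_fit}. The class $\Hcal$ plays no role in these arguments.

\subsection{Flat sets}\label{subsec_flat}

For $X\subseteq V(G)$, let $F(G,X)$ be obtained from $G[X]$ by adding, for every set $W\in\{N(B)\mid B\in\cc(G-X)\}$, one new vertex $u_W$ with neighborhood $W$. Components with the same neighborhood are thus represented by the same vertex. We call $X$ \emph{flat} in $G$ if all components of $G-X$ are pieces and $F(G,X)$ is planar.

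\begin{lemma}\label{lem_grow}
Let $G$ be a graph and let $R\subseteq V(G)$.
\begin{itemize}
\item[(a)] Every connected set that avoids $R$ and has at most two neighbors also avoids $\grow(G,R)$.
\item[(b)] If $R$ is contained in a flat set, then $\grow(G,R)$ is flat.
\end{itemize}
\end{lemma}

\begin{proof}
Consider one iteration, in which a vertex $a$ of the component $K$ is added to the current set~$Z$.

\begin{claim}\label{cl_cross}
Let $B$ be a piece that contains $a$ and avoids $Z$. Then $B$ has exactly three neighbors, and they can be named $d,x,y$ so that the neighborhood of each component of $G[B\setminus\{a\}]$ is contained in $\{a,d\}$ or in $\{a,x,y\}$. Moreover, no piece avoiding $Z\cup B$ has neighborhood $\{d,x,y\}$.
\end{claim}

\begin{cproof}
Since $B\subseteq K$, the procedure chose $a\in N(D)$ for a largest piece $D\subseteq K$. The set $B\cup D\subseteq K$ is connected and larger than $D$, so it has at least four neighbors. In particular $B\cup D\ne B$, and therefore some vertex $d\in D$ belongs to $N(B)$. Now
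\[
N(B\cup D)\ \subseteq\ \big(N(B)\setminus\{d\}\big)\cup\big(N(D)\setminus\{a\}\big),
\]
and each of the two sets on the right has at most two elements. Hence both have exactly two elements, they are disjoint, and they avoid $B\cup D$. In other words,
\[
N(B)=\{d,x,y\}\ \text{ with }\ x,y\notin N[D],\qquad\text{and}\qquad N(D)\cap B=\{a\}.
\]
A component of $G[B\setminus\{a\}]$ has its neighbors in $\{a,d,x,y\}$ and avoids $N(D)$. So either it lies in $D$, and is adjacent to neither $x$ nor $y$, or it avoids $N[D]$, and is not adjacent to $d$.

Suppose that a piece $B'$ avoiding $Z\cup B$ has neighborhood $\{d,x,y\}$. A path from $d\in D$ to $x\notin N[D]$ through $B'$ has an inner vertex $a'\in N(D)\cap B'$, and $a'\neq a$. Then $B\cup B'\cup D$ is a connected subset of $K$ whose neighbors lie in $\{x,y\}\cup(N(D)\setminus\{a,a'\})$. It is a piece larger than $D$, a contradiction.
\end{cproof}

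If a set as in (a) met $\grow(G,R)$, then the first iteration adding one of its vertices would contradict Claim~\ref{cl_cross}. This proves (a).

For (b), we first show that $Z$ remains contained in a flat set. Let $X\supseteq Z$ be flat, and suppose that the added vertex $a$ is not in $X$. Apply Claim~\ref{cl_cross} to the component $B$ of $G-X$ containing $a$. It is the only component of $G-X$ with neighborhood $\{d,x,y\}$, and deleting $a$ splits it into pieces that are all adjacent to $a$. Thus $F(G,X\cup\{a\})$ is obtained from $F(G,X)$ by replacing $u_{\{d,x,y\}}$ by a graph $J$ that consists of the vertices $a,d,x,y$, some of the edges $ad,ax,ay$, and some vertices $u_W$ with $W\subseteq\{a,d\}$ or $W\subseteq\{a,x,y\}$, each joined to $W$.

The graph $J$ is a patch on $\{d,x,y\}$. Indeed, draw the complete graph on $\{a,d,x,y\}$ with outer triangle $dxy$, put $u_{\{a,x,y\}}$ in the face $axy$, and put every other $u_W$ next to the edge or vertex $W$. By Observation~\ref{obs_patch}, $X\cup\{a\}$ is flat.

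Now let $Z=\grow(G,R)$ be the final set, and let $X\supseteq Z$ be flat. All components of $G-Z$ are pieces, so it suffices to show that $F(G,Z)$ is a minor of $F(G,X)$. Let $\varphi\colon V(G)\to V(F(G,X))$ fix $X$ pointwise and send the vertices of each $B\in\cc(G-X)$ to $u_{N(B)}$. It maps adjacent vertices to equal or adjacent vertices. Choose one component $D$ of $G-Z$ for each neighborhood that occurs. Each image $\varphi(D)$ is connected, avoids $Z$, and is adjacent to every vertex of $N(D)$.

These images are pairwise disjoint. Otherwise, two distinct chosen components $D$ and $D'$ would contain components $B$ and $B'$ of $G-X$, respectively, with
\[
N(B)=N(B')\subseteq N[D]\cap N[D']\subseteq Z.
\]
This forces $B=D$ and $B'=D'$, whereas $N(D)\neq N(D')$. Contracting the images therefore gives the required minor.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_fit}}\label{subsec_proof}

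\begin{proof}
Let $S:=N(C)$ and $X:=S\cup Y$. Extend $T(C,Y)=\torso(G_C,X)$ to an edge-maximal planar graph $M$ with vertex set $X$.

\paragraph{Case 1:} some $v\in Y$ is adjacent in $M$ to all vertices of $S$.
Then $Z:=S\cup\{v\}$ is a clique of $M$. An edge of $P(Z,Y)$ with an end outside $Z$ comes from a path with its ends in $X$ and its inner vertices in $C\setminus Y$, so it is an edge of $T(C,Y)$. Hence $P(Z,Y)$ is a subgraph of $M$, and $Z$ fits~$Y$.

\paragraph{Case 2:} there is no such vertex.
Then $M$ is not complete, so it has more than three vertices and is a triangulation. Every clique of size at most two in a triangulation extends to a triangle, so $|S|=3$. Write $S=\{s_1,s_2,s_3\}$. By Observation~\ref{obs_face}, we can draw $M$ with $S$ bounding the outer face.

\begin{claim}\label{cl_flat}
There is a vertex $v\in Y$, adjacent in $M$ to $s_1$ and $s_2$, such that $S\cup\{v\}$ is contained in a flat set of $G_C$.
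\end{claim}

\begin{cproof}
Choose a minimal set $X_0$ with $S\subsetneq X_0\subseteq X$ such that $M_0:=M[X_0]$, in the inherited drawing, is a triangulation. Every triangle of $M_0$ bounds a face of $M_0$: otherwise it has vertices on both sides, and deleting those inside contradicts minimality. Consequently $M_0$ contains no $K_4$. Indeed, the four triangles of a $K_4$ would all bound faces, so $M_0$ would equal this $K_4$ and we would be in Case~1.

Let $B\in\cc(G_C-X_0)$. We show that $N(B)$ is a clique of $M_0$. If $B\cap X=\emptyset$, this follows from the definition of the torso. Otherwise, by Observation~\ref{obs_torso}, the set $B\cap X$ is connected in $M$ and adjacent in $M$ to every vertex of $N(B)$. So it is drawn in a single face of $M_0$, whose boundary triangle contains $N(B)$.

Thus each such neighborhood $W$ is a clique of $M_0$ of size at most two or the boundary of a face. In the latter case we put $u_W$ in that face, and then we add the remaining vertices $u_W$ next to their cliques. As $G_C[X_0]$ is a subgraph of $M_0$, this shows that $X_0$ is flat. Let $v$ be the third vertex of the inner face of $M_0$ incident with $s_1s_2$. Since $X_0\ne S$, we have $v\neq s_3$, and so $v\in Y$.
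\end{cproof}

Fix this vertex $v$ and let $Z:=\grow(G_C,S\cup\{v\})$. By Lemma~\ref{lem_grow}(b), $Z$ is flat in $G_C$. Let $W$ be the neighborhood of a component of $G_C-Z$, so that $W\subseteq Z$ and $|W|\le3$. Let $G'$ be obtained from $G_C$ by adding the edges $vs_1$ and $vs_2$, if they are missing. These are edges of $M$, so $\torso(G',X)$ is still a subgraph of $M$.

\begin{claim}\label{cl_link}
There are $|W|$ disjoint $W$--$S$ paths in $G'$.
\end{claim}

\begin{cproof}
Otherwise, by Menger's theorem, some set $Q$ with $|Q|<|W|\le 3$ meets all $W$--$S$ paths. Let $B$ be a component of $G'-Q$ that meets $W$. Then $B$ avoids $S$. The edges $vs_1$ and $vs_2$, together with a path from $v$ to $s_3$ through $C$, form three paths from $v$ to $S$ that share only $v$. If $v\notin Q$, then one of them avoids $Q$. Hence $v\notin B$. So $B$ is connected in $G_C$, avoids $S\cup\{v\}$, and has at most two neighbors. Since $B$ meets $W\subseteq Z$, this contradicts Lemma~\ref{lem_grow}(a).
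\end{cproof}

Let $J_W$ be the union of the graphs $T(D,Y\cap D)$ over all $D\in\cc(G_C-Z)$ with $N(D)=W$.

\begin{claim}\label{cl_patch}
$J_W$ is a patch on $W$.
\end{claim}

\begin{cproof}
For $w\in W$, let $L_w$ be the path from Claim~\ref{cl_link} that starts at $w$. It contains no other vertex of $W$. The two added edges have their ends in $Z$, so each of the components $D$ above has neighborhood $W$ in $G'$ as well. Hence $L_w$ avoids $D$, as it could not leave $D$ again to reach $S$.

Add to $M$ a vertex $r$ in the outer face, adjacent to all of $S$. The sets $V(L_w)\cap X$ are pairwise disjoint, and they are connected in $M$ by Observation~\ref{obs_torso}. Contract each of them to one vertex, and name that vertex $w$. Each of these sets contains a vertex of the triangle $S$, so $W\cup\{r\}$ is a clique of the resulting planar graph.

It remains to find in this graph the edges of $J_W$ that have an end $y\in Y\cap D$ for some $D$. Such an edge comes from a path with all inner vertices in $D\setminus Y$. If its other end is in $Y\cap D$, then it is an edge of $M$. If its other end is $w\in W$, we continue the path along $L_w$ up to the first vertex of $X$, which may be $w$ itself. This gives an edge of $\torso(G',X)$, and hence of $M$, between $y$ and $V(L_w)\cap X$. The contraction turns it into the edge $yw$.
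\end{cproof}

The graph $P(Z,Y)$ is obtained from the planar graph $F(G_C,Z)$ by replacing each vertex $u_W$ by $J_W$. By Claim~\ref{cl_patch} and Observation~\ref{obs_patch}, it is planar. Hence $Z$ fits $Y$.
\end{proof}

\section{Conclusion}\label{sec_concl}

Theorem~\ref{th_main} produces the modulator directly, so the self-reduction used for this purpose in~\cite[Section~7]{FGMT25} is no longer needed.

Two questions remain. The first concerns the running time. For classes of graphs of bounded size, the algorithm of~\cite{FGMT25} runs in time $\Ocal(n(n+m))$ on graphs with $m$ edges, which is much faster than our bound. Can a comparable bound, apart from the membership tests, be reached for all hereditary classes? The second concerns the fixed-parameter algorithms for $\Hcal$-planar treedepth and $\Hcal$-planar treewidth in~\cite[Theorem~2]{FGMT25}, which we have not reproved. Can CMSO-definability be dropped there as well?

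\end{document}
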